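\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Saturation factors for the Hecke rings of type E}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that 6 is a saturation factor for the spherical Hecke ring
  of type $E_8$.  The factor given by the theorem of Kapovich, Leeb,
  and Millson is 60.  We also show that every integer other than 1, 2,
  and 5 is a saturation factor in type $E_7$, and every integer other
  than 1 in type $E_6$.  The conjectured factor 1 is not reached.  The
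  proof slides a triangle along an edge of the Bruhat-Tits building.
  The possibility of doing so is deduced from a strict form of Scott's
  inequality for graded Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $R$ be a simply laced root system with Weyl group $W$, root
lattice $Q$, and weight lattice $P$, and let $\fg$ be the
corresponding complex Lie algebra.  A triple $(\la,\mu,\nu)$ of
dominant weights will be called {\em admissible\/} if
$\la+\mu-\nu\in Q$ and there are Hermitian elements $A,B\in\fg$ such
that $A$, $B$, and $A+B$ are conjugate to $\la$, $\mu$, and $\nu$.  In
this paper we study how much an admissible triple must be dilated
before it indexes a non-zero structure constant of the spherical Hecke
ring.

Let $G$ be the adjoint group of $\fg$, with maximal torus $T$, and
identify the cocharacter lattice of $T$ with $P$.  Set
$F=\C((\varpi))$, $\cO=\C[[\varpi]]$, $K=G(\cO)$, and
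$\tau_\la=\la(\varpi^{-1})$.  We say that $(\la,\mu,\nu)$ is a {\em
Hecke triple\/} if
\begin{equation}\label{eqn:hecke}
  \tau_\nu\in K\,\tau_\la\,K\,\tau_\mu\,K\,.
\end{equation}
Equivalently, $\la,\mu,\nu$ are the side lengths of a triangle with
special vertices in the building of $G(F)$.  The same triples index
the non-zero structure constants of the spherical Hecke ring of the
split group over any non-archimedean local field \cite{KLM,KM08}.  For
the general linear group, (\ref{eqn:hecke}) describes the invariant
factors of a product of two matrices.  Every Hecke triple is
admissible \cite{KLM}.  A positive integer $N$ is a {\em Hecke
saturation factor\/} for $R$ if $(N\la,N\mu,N\nu)$ is a Hecke triple
whenever $(\la,\mu,\nu)$ is admissible.

If the irreducible representation $V_\nu$ occurs in
$V_\la\otimes V_\mu$, then $(\la,\mu,\nu)$ is a Hecke triple
\cite{KLM}.  The saturation conjecture of Kapovich and Millson
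\cite[Conj.~1.4]{KM06} asserts that $V_\nu\subset V_\la\otimes V_\mu$
for all admissible triples, so it predicts that 1 is a Hecke
saturation factor.  In type A the conjecture is a theorem of Knutson
and Tao \cite{KT}.  It was verified for $D_4$ by Kapovich, Kumar, and
Millson \cite{KKM} and for $D_5$ and $D_6$ by Kiers \cite{Kiers}, and
a recent preprint of OpenAI \cite{OA} proves it for every $D_n$.  In
type E, the theorem of Kapovich, Leeb, and Millson \cite{KLM} provides
the Hecke saturation factors 6, 12, and 60 for $E_6$, $E_7$, and
$E_8$.  These are the least common multiples of the coefficients of
the highest root.  The survey \cite{Kumar} contains further
background.

Our main result is that 6 is a Hecke saturation factor for $E_8$
(Theorem~\ref{thm:E8}), and therefore for every simply laced root
system.  Its proof requires the odd factor 3 for $E_7$.  We show more
generally that every $N\notin\{1,2,5\}$ is a Hecke saturation factor
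for $E_7$ (Theorem~\ref{thm:E7}), and every $N\geq 2$ for $E_6$
(Theorem~\ref{thm:E6}).  These results fall short of the saturation
conjecture in two respects.  They do not include $N=1$, and they
produce Hecke triples rather than tensor product components.

The argument of \cite{KLM} realizes an admissible triple by a triangle
whose vertices may be non-special, and then dilates until they become
special.  We instead move the triangle before dilating.  After a
reduction to smaller root systems, its vertices have the form
$\frac km d$ modulo $P$, where $d$ is conjugate to a fundamental
weight and $m\leq 6$.  We prove that the triangle can slide in the
direction $d$ whenever a certain sequence of signs fails to alternate.
It then reaches the next term of a Farey sequence, for example from
$\frac25d$ to $\frac12d$.  If all the relevant signs alternate, then
Scott's inequality \cite{Scott} is an equality for a piece of a
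$\Z/m$-grading of $\fg$, and we exclude this case by case.

Several ideas are borrowed from earlier work.  Folded paths come from
\cite{Littelmann,KM08}, and the choice of an extremal object goes back
to the largest lifts of \cite{KT}.  The closest work is \cite{OA},
where a path of type D with linearly independent folds is found by a
maximization, simultaneous folds are reordered in rank two, and a
multiplicity count supplies one extra fold.  Section~\ref{sec:paths}
contains versions of the first two steps for all simply laced types.
We replace the extra fold by a computation in a parahoric subgroup,
which is modeled on the B\'edard-Lusztig iteration \cite{Lusztig} and
applies to arbitrarily singular weights.

Section~\ref{sec:triangles} collects facts about parahoric subgroups
and root subsystems.  Folded paths are treated in
section~\ref{sec:paths} and the sliding of triangles in
section~\ref{sec:primitive}.  Sections \ref{sec:E6}, \ref{sec:E7}, and
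\ref{sec:E8} deal with the types $E_6$, $E_7$, and $E_8$.

\section{Triangles in the building}\label{sec:triangles}

Let $E$ be the Euclidean space spanned by $R$, of dimension $r$, with
$(\beta,\beta)=2$ for all roots.  Each affine root
$a(y)=(y,\beta)+k$, $k\in\Z$, has a root group $U_a\subset G(F)$.  For
$y\in E$ we let $K_y$ be the parahoric subgroup generated by $T(\cO)$
and the $U_a$ with $a(y)\geq0$.  Its normal subgroup $K_y^+$ is
generated by $T(1+\varpi\cO)$ and the $U_a$ with $a(y)>0$.  The
following standard properties can be found in \cite{BT}.

We have $K_0=K$ and $\tau_\la K_y\tau_\la^{-1}=K_{y+\la}$.  The group
$K_y^+$ has an Iwahori factorization with respect to every parabolic
subgroup containing $T$.  The quotient $G_y=K_y/K_y^+$ is reductive
with root system $R_y=\{\beta\in R\mid(y,\beta)\in\Z\}$.  For $d\in E$
let $P(d)\subset G_y$ be the parabolic subgroup given by the roots
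with $(\beta,d)\geq0$, and let $U(d)$ be its unipotent radical.  For
small $\ep>0$ the inverse images of $P(d)$ and $U(d)$ in $K_y$ are
$K_{y+\ep d}$ and $K^+_{y+\ep d}$.  Finally, $K_y\subset K_{y'}$ when
$y'$ is in the closure of the facet of $y$.

A {\em triangle based at $y$\/} for the triple $(\la,\mu,\nu)$ is an
identity
\begin{equation*}
  \tau_{\la_1}k_1\,\tau_{\la_2}k_2\,\tau_{\la_3}k_3=1
\end{equation*}
with $k_i\in K_y$, $\la_1\in W\la$, $\la_2\in W\mu$, and
$\la_3\in-W\nu$.

\begin{lemma}\label{lem:dilate}
  If there is a triangle based at $y$ and $Ny\in P$, then
  $(N\la,N\mu,N\nu)$ is a Hecke triple.
\end{lemma}
\begin{proof}
  The substitution $\varpi\mapsto\varpi^N$ gives a triangle for the
  dilated triple based at $Ny$.  Conjugation by $\tau_{-Ny}$ moves its
  base to $0$, and this is (\ref{eqn:hecke}).
\end{proof}

The next two lemmas are well known.

\begin{lemma}\label{lem:bds}
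  Assume that $R$ is irreducible.  Let $\Lambda\subset Q$ be a
  sublattice such that $Q/\Lambda$ is cyclic of order $m$ and
  $R\cap\Lambda$ spans $E$.  Then $R\cap\Lambda$ generates $\Lambda$,
  and its Dynkin diagram is obtained from the extended diagram of $R$
  by deleting a vertex with coefficient $m$.
\end{lemma}
\begin{proof}
  Write $\Lambda=\{q\in Q\mid(q,y)\in\Z\}$, where $y$ has order $m$ in
  $E/P$.  Since $R_y$ spans $E$, we may assume that $y$ is a vertex of
  the fundamental alcove.  The coefficient of this vertex equals both
  the order of $y$ and the index of $\Z R_y$ in $Q$.
\end{proof}

\begin{lemma}[Scott's inequality]\label{lem:scott}
  Let $A_1,A_2,A_3$ be Hermitian operators on $X$ with sum zero and
  common kernel $X_0$.  Then
  $\sum\dim\ker(A_j)\leq\dim X+2\dim X_0$.
\end{lemma}
\begin{proof}
  We may assume that $X_0=0$.  The sum map $\bigoplus A_jX\to X$ is
  then surjective, and $x\mapsto(A_1x,A_2x,A_3x)$ embeds $X$ in its
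  kernel.  So the ranks of the $A_j$ add up to at least $2\dim X$.
\end{proof}

Let $\Gamma$ be the set of all triples of dominant vectors in $E$ that
are conjugate to Hermitian elements $A$, $B$, $A+B$.  This is a
rational convex polyhedral cone with non-empty interior, and a
rational triple belongs to $\Gamma$ if and only if
$V_{N\nu}\subset V_{N\la}\otimes V_{N\mu}$ for some $N\geq1$, see
\cite{BS,Kumar}.

\section{Folded paths}\label{sec:paths}

A {\em path\/} for a real triple $(\la,\mu,\nu)$ is a continuous map
$\pi:[0,1]\to E$ with $\pi(0)\in W\la$ and $\pi(1)\in W\nu$, together
with times $0=t_0\leq t_1\leq\dots\leq t_n\leq t_{n+1}=1$, roots
$\beta_1,\dots,\beta_n$, and vectors $v_0,\dots,v_n\in W\mu$.  We
require that $\pi$ has velocity $v_j$ on $[t_j,t_{j+1}]$ and that
\begin{equation*}
  v_j=s_{\beta_j}v_{j-1}\,,\qquad(v_j,\beta_j)\geq0\,,\qquad
  (\pi(t_j),\beta_j)\geq0\qquad\text{for }1\leq j\leq n\,.
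\end{equation*}
The pair $(t_j,\beta_j)$ is a {\em fold}.  It is {\em proper\/} if
both inequalities are strict and $0<t_j<1$, and $\pi$ is proper if all
of its folds are.  An improper fold can be removed without changing
the function $|\pi(t)|$.  If $(\pi(t_j),\beta_j)=0$ we apply
$s_{\beta_j}$ to the rest of the path, and otherwise we just discard
the fold.

For $S\subset R$ set
$\Delta_S(y,v)=\#\{\gamma\in S\mid(y,\gamma)>0>(v,\gamma)\}$.

\begin{lemma}\label{lem:drop}
  Consider a proper fold with root $\beta$, position $y$, and incoming
  velocity $v$, and let $S\subset R\smallsetminus\{\pm\beta\}$ be
  stable under $s_\beta$.  Then $\Delta_S(y,v)-\Delta_S(y,s_\beta v)$
  is the number of ways to write $\beta=\gamma+\gamma'$ with
  $\gamma\in S$ and $\gamma'\in R$, such that
  $(y,\gamma)>0>(v,\gamma)$ and $(y,\gamma')\geq0\geq(v,\gamma')$.
\end{lemma}
\begin{proof}
  The roots in $S$ that are moved by $s_\beta$ form pairs
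  $\{\gamma,-\gamma'\}$ with $\gamma+\gamma'=\beta$.  We have
  $(y,\gamma)>(y,-\gamma')$ and $(v,\gamma)<(v,-\gamma')$, and the
  fold interchanges the last two numbers.  The contribution of the
  pair drops by one under the stated conditions and is otherwise
  unchanged.
\end{proof}

The number $\Delta_R(\pi(t),v_j)$ does not increase between folds, and
it drops at a proper fold because $\beta_j$ ceases to be counted.  A
proper path therefore has at most $|R|$ folds.  Notice also that the
paths with at most $|R|$ folds for a compact set of triples form a
compact set.

\begin{lemma}\label{lem:cone}
  A dominant real triple has a path if and only if it lies in
  $\Gamma$.
\end{lemma}
\begin{proof}
  By Littelmann's rule \cite{Littelmann} we have
  $V_\nu\subset V_\la\otimes V_\mu$ if and only if a
  Lakshmibai-Seshadri path of shape $\mu$, translated to start at
  $\la$, stays in the dominant chamber and ends at $\nu$.  This is a
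  path in our sense, so all points of $\Gamma$ have paths by scaling
  and compactness.

  Conversely, given a proper path, perturb $\pi(0)$, $\mu$, and the
  times to rational values so that root hyperplanes are crossed
  transversally, one at a time, and away from the folds.  The
  projection to the dominant chamber then has velocities that decrease
  in the Bruhat order, so a multiple of it is a Lakshmibai-Seshadri
  path.  Since $\Gamma$ is closed, it contains the original triple.
\end{proof}

\begin{lemma}\label{lem:exchange}
  Assume that two consecutive proper folds have the same time, and
  roots $(\alpha,\beta)$.  They can be replaced by two folds, possibly
  improper, with roots $(\alpha',\beta')$ that generate the same
  lattice and satisfy $s_{\beta'}s_{\alpha'}=s_\beta s_\alpha$ and
  $\alpha'\wedge\beta'=-\alpha\wedge\beta\neq0$.
\end{lemma}
\begin{proof}
  Let $y$ be the position, and let the velocity change by $a\alpha$
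  and $b\beta$, where $a,b>0$.  Properness implies that
  $\beta\neq\pm\alpha$.  If $\alpha\perp\beta$, use $(\beta,\alpha)$.
  If $\alpha+\beta$ is a root, use $(\beta,\alpha+\beta)$ when
  $b\geq a$ and $(\alpha+\beta,\alpha)$ otherwise.  If $\alpha-\beta$
  is a root, use $(\beta,\alpha-\beta)$ when $(y,\alpha-\beta)\geq0$
  and $(\beta-\alpha,\alpha)$ otherwise.  In these five cases the
  coefficients of the new velocity changes are $(b,a)$, $(b-a,a)$,
  $(b,a-b)$, $(a+b,a)$, and $(b,a+b)$, and all of them are
  non-negative.
\end{proof}

We call this operation an {\em exchange}.  Suppose that the new folds
are proper.  The sign of $\alpha'\wedge\beta'$ then shows that the old
and new middle velocities lie in a plane with the two outer
velocities, strictly on opposite sides of the chord joining them.  All
four points lie on a circle, so the chord between the middle
velocities crosses the chord between the outer velocities at an
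interior point of both.

A path is a {\em tree\/} if its roots $\beta_1,\dots,\beta_n$ form a
basis of $E$.  We then write $Q'=\sum\Z\beta_j$ and $R'=R\cap Q'$.
The {\em class\/} of an element of $Q$ is its image in $Q/Q'$.  The
reflections $s_{\beta_j}$ preserve classes.

\begin{prop}\label{prop:generic}
  Every triple in a dense subset of $\Gamma$ has a tree $\pi$ such
  that
  \begin{equation}\label{eqn:count}
    \Delta_S(\pi(0),v_0)-\Delta_S(\pi(1),v_r)=\Delta_S(\pi(0),\pi(1))
  \end{equation}
  whenever $S$ is the set of roots of class $\pm a$, with
  $0\neq a\in Q/Q'$.
\end{prop}
\begin{proof}
  We impose three conditions on the triple.  First, $\la$, $\mu$, and
  $\nu$ are regular.  Second, no element of $W\nu-W\la-W\mu$ lies in a
  proper subspace spanned by differences of elements of $W\mu$.
  Third, no proper tree has a fold located on a root hyperplane.  For
  fixed regular $\mu$ this excludes finitely many hyperplanes of pairs
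  $(\la,\nu)$.  Indeed, the fold positions of a proper tree with given
  velocities are affine functions of its end points, and they are
  translated when both end points are.

  Choose a path that maximizes $I(\pi)=\int_0^1|\pi(t)|^2\,dt$ and has
  the fewest folds among such paths.  It is proper, and remains so
  under any sequence of exchanges.  Set $g(t)=2\int_t^1\pi$.  If the
  times vary linearly at rates $\dot t_j$, not all zero, while their
  order is kept, then
  \begin{equation*}
    \dot I=-\sum_j\dot t_j\,(g(t_j),v_j-v_{j-1})\,,\qquad
    \ddot I=2\int_0^1|\dot\pi|^2
    +2\sum_j\dot t_j^{\,2}\,(\pi(t_j),v_j-v_{j-1})>0\,,
  \end{equation*}
  where $\dot\pi$ is the variation of $\pi$.  Every such variation
  that fixes the end point must therefore have $\dot I<0$.

  Group the folds into blocks with distinct times $s_1<\dots<s_q$, and
  let $D_i$ be the total change of velocity at time $s_i$.  The blocks
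  can be moved in both directions, so the $D_i$ are linearly
  independent.  They form a basis by the second condition.  Choose
  $\zeta\in E$ such that $(g(s_i)-\zeta,D_i)=0$ for all $i$.

  Suppose that the $i$-th block has velocities $z_0,\dots,z_k$ with
  $k\geq2$.  Set $f(z)=(g(s_i)-\zeta,z-z_k)$, so that
  $f(z_0)=f(z_k)=0$.  For $0<j<k$ we can delay the folds of the block
  that follow $z_j$, and move all blocks to restore the end point.
  This gives $\dot I=f(z_j)$, hence $f(z_j)<0$.  Apply exchanges until
  $\sum f(z_j)$ is as large as possible, and let $j$ be the first
  index where $f(z_j)$ is minimal.  One more exchange replaces $z_j$
  by a vector $z'_j$ such that $[z_j,z'_j]$ crosses
  $[z_{j-1},z_{j+1}]$.  The value of $f$ at the crossing exceeds
  $f(z_j)$, so $f(z'_j)>f(z_j)$, a contradiction.  Thus $\pi$ is a
  tree with distinct times.

  We claim that $\Delta_S$ does not change at the folds.  Otherwise
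  Lemma~\ref{lem:drop} gives $\beta_j=\gamma+\gamma'$, where both
  roots are positive on $\pi(t_j)$ and negative on $v_{j-1}$.  The
  function $(\pi(t),\gamma)$ then has a positive strict local minimum
  $c$ at $t_j$.  Reflect the short piece of $\pi$ around $t_j$ on
  which $(\pi,\gamma)\leq c+\ep$ in the hyperplane
  $(\,\cdot\,,\gamma)=c+\ep$.  The fold $\beta_j$ is replaced by three
  folds $\gamma,\gamma',\gamma$, and $I$ increases, which is
  impossible.

  We also claim that no root hyperplane is crossed twice.  Otherwise
  there is a root $\gamma$ such that $(\pi,\gamma)>0$ between two
  consecutive crossings.  Enlarge this time interval so that
  $(\pi,\gamma)=-\ep$ at its ends.  Replace $\pi$ by $\pi+\ep\gamma$
  on the interval and by $s_\gamma\pi$ outside of it.  For small $\ep$
  this is a path with two new folds.  It has a larger value of $I$,
  since $|\pi+\ep\gamma|^2-|\pi|^2=2\ep((\pi,\gamma)+\ep)$.

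  By the first claim, the left side of (\ref{eqn:count}) is the number
  of crossings of hyperplanes $\gamma^\perp$ with $\gamma\in S$.  By
  the second claim, so is the right side.
\end{proof}

Given a tree, set $u=s_{\beta_r}\cdots s_{\beta_1}$ and define a
periodic sequence $(\la_j)_{j\in\Z}$ by
\begin{equation*}
  \la_1=\pi(0)\,,\qquad\la_2=v_0\,,\qquad\la_3=-u^{-1}\pi(1)\,,\qquad
  \la_{j+3}=u^{-1}\la_j\,.
\end{equation*}
A root $\beta$ is a {\em node\/} of the tree if there are indices
$i<j$ such that $(\beta,\la_i)>0$, $(\beta,\la_j)>0$, and
$(\beta,\la_k)=0$ for $i<k<j$.

\begin{cor}\label{cor:tree}
  Every triple in $\Gamma$ has a tree with the following property.
  Let $0\neq a\in Q/Q'$, and let $z_j$ be the number of roots of class
  $a$ that are orthogonal to $\la_j$.  If $z_1+z_2+z_3$ is smaller
  than the number of roots of class $a$, then there is a node of class
  $\pm a$.
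\end{cor}
\begin{proof}
  Approximate the triple by regular triples as in
  Proposition~\ref{prop:generic}.  After passing to a subsequence,
  their trees have the same roots, the vectors $\pi(0)$, $v_0$,
  $\pi(1)$ stay in fixed Weyl chambers, and the times converge.  The
  limit is a tree.

  Let $S$ be the set of roots of class $\pm a$.  Arrange
  $S\times\{1,2,3\}$ in cycles by the rule
  $(\beta,1)\to(\beta,2)\to(\beta,3)\to(u\beta,1)$, and give
  $(\beta,j)$ the sign of $(\beta,\la_j)$.  For an approximating tree,
  the number of arrows between equal signs is
  \begin{equation*}
    |S|-2\Delta_S(\pi(0),v_0)+2\Delta_S(\pi(1),v_r)
    +2\Delta_S(\pi(0),\pi(1))=|S|\,.
  \end{equation*}
  In the limit some signs become zero and the others are unchanged.
  If $S=-S$ contains no node, then the non-zero signs alternate along
  each cycle.  Every arrow counted above then meets a zero, and a
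  maximal run of $k$ zeros accounts for at most $k$ of these arrows.
  So there are at least $|S|$ zeros, contrary to the assumption.
\end{proof}

\section{Primitive triples}\label{sec:primitive}

From now on $R$ is irreducible and $(\la,\mu,\nu)$ is admissible.  We
say that the triple {\em reduces\/} to a closed subsystem
$R_1\subset R$ if it has a path with all roots in $R_1$ and
$\pi(0)+v_0-\pi(1)\in\Z R_1$.  It is {\em primitive\/} if it does not
reduce to a proper subsystem.

\begin{lemma}\label{lem:reduce}
  If the triple reduces to $R_1$ and $N$ is a Hecke saturation factor
  for each component of $R_1$, then $(N\la,N\mu,N\nu)$ is a Hecke
  triple.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:cone}, the projection of the path to each
  component of $R_1$ defines an admissible triple.  Let
  $G_1\supset T$ be the connected subgroup with root system $R_1$.
  Lifting a triangle from its adjoint group, we find
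  $k_i\in G_1(\cO)$ such that
  $\tau_{N\pi(0)}k_1\tau_{Nv_0}k_2\tau_{-N\pi(1)}k_3$ is central in
  $G_1(F)$.  This element lies in $\tau_\eta T(\cO)$ for some
  $\eta\perp R_1$.  Its image under the component map
  $G_1(F)\to P/\Z R_1$ is zero, so $\eta=0$ and the element can be
  absorbed in $k_3$.
\end{proof}

For the rest of this section we fix a primitive triple and a tree
given by Corollary~\ref{cor:tree}.  The roots of every path for the
triple span $E$, since otherwise the triple reduces to a Levi
subsystem.  In particular, every tree is proper.

Set $\xi=\la_1+\la_2+\la_3$.  It has the same class as
$\pi(0)+v_0-\pi(1)$.  This class generates $Q/Q'$.  If not, then $\xi$
and $Q'$ lie in a sublattice of prime index in $Q$, and
Lemma~\ref{lem:bds} contradicts primitivity.  So $Q/Q'$ is cyclic of
some order $m$, and $R'$ is given by Lemma~\ref{lem:bds}.

Call $x\in E$ a {\em base point\/} if $(x+\pi(t_j),\beta_j)\in\Z$ for
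all $j$.  In this case $a_j(y)=(x+\pi(t_j)-y,\beta_j)$ is an affine
root with $a_j(x)>0$.  Let $r_j$ be its reflection, and set
$w_j=r_j\cdots r_1$ and $w=w_r$.  For $t_j\leq t\leq t_{j+1}$ we have
$x+\pi(t)=w_j(x+\la_1+t\la_2)$.  Since $w$ has linear part $u$, we
obtain
\begin{equation}\label{eqn:wx}
  w(x+\xi)=x\,.
\end{equation}
Exchanges affect neither the base points nor $w$.

\begin{lemma}\label{lem:lattice}
  Let $\beta$ be a root whose class generates $Q/Q'$, and let $k$ be
  an integer with $k\beta+\xi\in Q'$.  There is a $W$-conjugate $d$ of
  a fundamental weight such that $s_\beta u^{-1}d=d$, $(d,\beta)=m$,
  and $\frac km d$ is a base point.
\end{lemma}
\begin{proof}
  Let $P'$ be the dual lattice of $Q'$.  We have
  $y-u^{-1}y=\sum_j(s_{\beta_{j+1}}\cdots s_{\beta_r}y,\beta_j)\,
  \beta_j$, and these coefficients are obtained from the numbers
  $(y,\beta_j)$ by a unitriangular integer matrix.  So $1-u^{-1}$ is
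  invertible and maps $P'$ onto $Q'$.  The base points form a coset of
  $P'$.  Since the translation part of $w$ lies in $Q'$, equation
  (\ref{eqn:wx}) shows that they are exactly the solutions of
  $(1-u^{-1})x+\xi\in Q'$.

  Define $d$ by $d-u^{-1}d=m\beta$.  Then $\frac kmd$ is a base point.
  The identity $|u^{-1}d|=|d|$ gives $(d,\beta)=m$, hence
  $u^{-1}d=s_\beta d$.  Since $d\in P'$ and $Q=Q'+\Z\beta$, we have
  $d\in P$.  If $d/c\in P$ for a positive integer $c$, then
  $\frac mc\beta\in Q'$, so $c=1$.  Finally, the line $\R d$ is the
  fixed space of $s_\beta u^{-1}$, and is therefore an intersection of
  root hyperplanes.
\end{proof}

Fix a base point $x$ and write $\tau_j=\tau_{\la_j}$.

\begin{lemma}\label{lem:triangle}
  For every $e\in E$ outside a finite union of hyperplanes, there is a
  triangle
  \begin{equation*}
    \tau_1k_1\,\tau_2k_2\,\tau_3k_3\,n=1
  \end{equation*}
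  based at $x$, in which $k_1,k_3\in K_x^+$, the image of $k_2$ lies
  in $U(e)\subset G_x$, and $n\in K_x$ normalizes $T$ and represents
  $u^{-1}$.
\end{lemma}
\begin{proof}
  Set $\sigma(t)=x+\la_1+\ep e+t\la_2$ for a small $\ep>0$.  The
  affine root $\tilde a_j=a_j\circ w_{j-1}$ is strictly increasing
  along $\sigma$.  It vanishes at a time
  $t'_j=t_j+\ep\,\theta_j(e)$, where $\theta_1,\dots,\theta_r$ are
  independent linear forms.

  We first arrange that $t'_1<\dots<t'_r$.  Consider the cone defined
  by $\theta_j\leq\theta_{j+1}$ for all $j$ with $t_j=t_{j+1}$.  For
  such a $j$, the difference $\theta_{j+1}(e)-\theta_j(e)$ is a
  positive multiple of
  $(s_{\beta_{j-1}}\cdots s_{\beta_1}e\wedge v_{j-1},\,
  \beta_j\wedge\beta_{j+1})$.  An exchange at $j$ reverses this sign,
  and it does not change the restrictions of the forms $\theta_i$ to
  the hyperplane $\theta_j=\theta_{j+1}$.  The new cone therefore lies
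  on the other side of the same facet.  It follows that the finitely
  many cones obtained by exchanges cover $E$.  We use a tree whose
  cone has $e$ in its interior.

  For $t'_1\leq t\leq t'$ we have
  \begin{equation}\label{eqn:iwahori}
    K^+_{\sigma(t)}\subset K^+_{x+\la_1}K^+_{\sigma(t')}\,.
  \end{equation}
  This follows from the Iwahori factorization.  An affine root that is
  positive at $\sigma(t)$ is positive at $x+\la_1$ if it strictly
  decreases along $\sigma$, and at $\sigma(t')$ otherwise.

  We now construct representatives $\dot w_j$ of $w_j$ that belong to
  $K_x^+K^+_{x+\la_1}K^+_{\sigma(t)}$ for all $t>t'_j$, starting with
  $\dot w_0=1$.  Represent $r_j$ by $b\,c\,b$ with $b\in U_{a_j}$ and
  $c\in U_{-a_j}$.  Set
  \begin{equation*}
    \dot w_j=b\,c\,b\,\dot w_{j-1}
    =b\,\dot w_{j-1}\,\tilde c\,\tilde b\,,
    \qquad\tilde c\in U_{-\tilde a_j}\,,\quad
    \tilde b\in U_{\tilde a_j}\,.
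  \end{equation*}
  Here $b\in K_x^+$, the element $\tilde c$ lies in $K^+_{x+\la_1}$
  and normalizes $K^+_{\sigma(t'_j)}$, and
  $\tilde b\in K^+_{\sigma(t)}$ for $t>t'_j$.  The claim for
  $\dot w_j$ follows from the claim for $\dot w_{j-1}$ at time $t'_j$,
  together with (\ref{eqn:iwahori}).

  Write $\dot w_r=h\,g_1g_2$ with $h\in K_x^+$,
  $g_1\in K^+_{x+\la_1}$, and $g_2\in K^+_{\sigma(1)}$.  By
  (\ref{eqn:wx}) the element $n=\tau_{-\xi}\dot w_r^{-1}$ lies in
  $K_x$.  The identity $g_1g_2\dot w_r^{-1}h=1$ is the required
  triangle, with $k_1=\tau_1^{-1}g_1\tau_1$,
  $k_2=(\tau_1\tau_2)^{-1}g_2\tau_1\tau_2$, and $k_3=nhn^{-1}$.
\end{proof}

Lemmas \ref{lem:dilate}, \ref{lem:lattice}, and \ref{lem:triangle}
have the following consequence.

\begin{cor}\label{cor:order}
  If $m$ divides $N$, then $(N\la,N\mu,N\nu)$ is a Hecke triple.
\end{cor}

Let $H$ be the largest coefficient of the highest root, so $H=3,4,6$
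for $E_6$, $E_7$, $E_8$.  Given $s\in\R$, let $s^+$ be the smallest
fraction greater than $s$ with denominator at most $H$.  The next
result lets the triangle slide.

\begin{prop}\label{prop:slide}
  Let $\beta$ be a node whose class generates $Q/Q'$, and let
  $k\beta+\xi\in Q'$.  If the interval $[\frac km,(\frac km)^+]$
  contains a multiple of $\frac1N$, then $(N\la,N\mu,N\nu)$ is a Hecke
  triple.
\end{prop}
\begin{proof}
  Let $d$ be given by Lemma~\ref{lem:lattice} and set $x=\frac kmd$.
  Since $(x,\beta)=k$, we have $\beta\in R_x$.  Choose $M$ such that
  $\la_3,\dots,\la_M$ includes every term of the sequence $(\la_j)$.
  Choose a general $e\in E$ such that, for each root $\gamma$, the
  sign of $(\gamma,e)$ is the sign of the first non-zero number among
  $(\gamma,\la_3),\dots,(\gamma,\la_M),(\gamma,d)$, if there is one.
  Let $n$ be given by Lemma~\ref{lem:triangle}.

  For $g,g'\in G_x$ let $\mathsf T_j(g,g')$ be the statement that
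  \begin{equation*}
    \tau_{j-2}\,h_0\,\tau_{j-1}\,h\,\tau_j\,h'\,n=1
  \end{equation*}
  for some $h_0,h,h'\in K_x$ with images $1,g,g'$ in $G_x$.  These
  statements obey two rules,
  \begin{equation}\label{eqn:rules}
    \mathsf T_j(1,g)\Leftrightarrow\mathsf T_{j+1}(g,1)
    \qquad\text{and}\qquad
    \mathsf T_j(gp,g')\Leftrightarrow\mathsf T_j(g,p'g')\,,
  \end{equation}
  where $p\in P(\la_j)$ and $p'\in P(-\la_j)$ are any elements with
  the same Levi component.  The first rule follows by rotating the
  product and using $n\tau_{j-2}=\tau_{j+1}n$.  The second holds
  because $p$ has a lift $\tilde p\in K_x$ for which
  $\tau_j^{-1}\tilde p\,\tau_j$ is a lift of $p'$.  This is checked on
  $T$ and on the groups $U_a$ with $\min(a(x),a(x+\la_j))=0$.

  Lemma~\ref{lem:triangle} gives $\mathsf T_3(g,1)$ for some
  $g\in U(e)$.  By the choice of $e$, we can use (\ref{eqn:rules}) for
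  $j=3,\dots,M$ in turn, each time replacing $g$ by its Levi component
  in $P(\la_j)$.  We end with an element $g_\infty\in P(d)$ that lies
  in the Levi subgroup of every $P(\la_j)$.  It follows that
  $\mathsf T_j(g_\infty,1)$ holds for all $j\in\Z$.

  Let $i<j$ be the indices that make $\beta$ a node.  Choose $b$ and
  $c$ in the root groups of $\beta$ and $-\beta$ in $G_x$ such that
  $b\,c\,b$ represents $s_\beta$.  Since $c\in U(-\la_i)$, we obtain
  $\mathsf T_{i+1}(g_\infty c,1)$.  Since $\beta$ is orthogonal to
  $\la_{i+1},\dots,\la_{j-1}$, we obtain $\mathsf T_j(g_\infty c,1)$.
  Since $b\in U(\la_j)$, we obtain $\mathsf T_j(g_\infty cb,1)$, and
  hence $\mathsf T_{j-1}(1,g_\infty cb)$.

  This is a triangle based at $x$ whose three parahoric factors have
  the images $1$, $1$, and $g_\infty\,b^{-1}(b\,c\,b\,n)$.  All three
  lie in $P(d)$, because $(\beta,d)>0$ and $s_\beta u^{-1}$ fixes $d$.
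  The triangle is therefore based at $x+\ep d$.  As
  $|(\gamma,d)|\leq H$ for all roots $\gamma$, the points $sd$ with
  $\frac km<s<(\frac km)^+$ lie in a single facet.  So the triangle is
  based at $sd$ for every $s$ in the closed interval, and
  Lemma~\ref{lem:dilate} completes the proof.
\end{proof}

It remains to find nodes.  The classes of roots define a
$\Z/m$-grading $\fg=\bigoplus\fg_a$, where $\fg_0$ is semisimple with
root system $R'$.  By Lemma~\ref{lem:cone} applied to $R'$, there are
Hermitian elements $A_1,A_2,A_3\in\fg_0$ with sum zero, such that
$A_j$ is conjugate to $\la_j$ within $\fg_0$.

Their common centralizer in $\fg$ is zero.  Otherwise it contains a
non-zero Hermitian element, so the $A_j$ lie in a proper Levi
subalgebra, and the triple is not primitive by Lemma~\ref{lem:cone}.
In particular, each $A_j$ has a non-zero component in every simple
factor of $\fg_0$, as the other two components would otherwise be
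opposite.

Let $\fl^j$ be the centralizer of $\la_j$, a proper graded Levi
subalgebra of $\fg$.  Fix a class $a\neq0$.  The numbers in
Corollary~\ref{cor:tree} are $z_j=\dim\fl^j_a$.  By
Lemma~\ref{lem:scott} we have
\begin{equation}\label{eqn:scott}
  \sum_{j=1}^3\dim\fl^j_0\leq\dim\fg_0\qquad\text{and}\qquad
  \sum_{j=1}^3z_j\leq\dim\fg_a\,,
\end{equation}
and the first inequality also holds for each simple factor of $\fg_0$.
We call the class $a$ {\em strict\/} if the second inequality is
strict.  In this case there is a node of class $\pm a$.

Define the {\em excess\/} of a graded Lie algebra $\ff$ to be
$\dim\ff_a-\dim\ff_0$, and let $\eta_j$ be the excess of $\fl^j$.
This is the sum of the excesses of the simple factors of $\fl^j$,
minus its corank.  If $a$ is not strict, then
\begin{equation}\label{eqn:excess}
  \eta_1+\eta_2+\eta_3\geq\dim\fg_a-\dim\fg_0\,.
\end{equation}

For $m=2,3$, the excess of a simple factor $\ff$ is minus the trace of
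the inner automorphism that defines its grading.  This gives the
following values.\smallskip

\noindent{\rm(E2)} Let $m=2$.  If $\ff=\mathfrak{sl}_{p+q}$ with
blocks of sizes $p$ and $q$, then the excess is $1-(p-q)^2$.  If
$\ff=\mathfrak{so}_{2n}$, then it is $n-2(p-q)^2$ for
$\ff_0=\mathfrak{so}_{2p}\oplus\mathfrak{so}_{2q}$ and $-n$ for
$\ff_0=\mathfrak{gl}_n$.  In type $E_6$ it is $2$ when $\ff_0$ has
type $A_5A_1$, and at most $-14$ otherwise.\smallskip

\noindent{\rm(E3)} Let $m=3$.  The excess is at most $1$ for
$\mathfrak{sl}_n$ with $3\mid n$, and at most $0$ for all other
factors of type A or D.  In type $E_6$ it is positive only when
$\ff_0$ has type $A_2^3$.\smallskip

We will use one more observation.  Suppose that $m=2$ and $R'$ has a
component $\{\pm\theta\}$.  The class of a root $\gamma$ is then the
parity of $(\gamma,\theta)$.  Since $(\theta,\la_j)\neq0$, the
function $(\,\cdot\,,\theta)$ takes only the values $0,\pm1$ on the
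roots of $\fl^j$.  Hence $\ff_0$ is a Levi subalgebra of $\ff$ for
each simple factor $\ff$ of $\fl^j$.  By (E2), {\em the factors of
type D or E then have excess at most $-4$}.

\section{Type $E_6$}\label{sec:E6}

For a primitive triple of type $E_6$ with $m>1$, either $m=2$ and
$R'=A_5A_1$, or $m=3$ and $R'=A_2^3$.

\begin{lemma}\label{lem:E6}
  In type $E_6$ every non-zero class is strict.
\end{lemma}
\begin{proof}
  For $m=2$ the right side of (\ref{eqn:excess}) is $40-38=2$.  Only
  factors of type $A_1$, $A_3$, or $A_5$ can have positive excess, and
  it is then equal to 1.  The number of such factors in a proper Levi
  subalgebra of $E_6$ never exceeds its corank, so $\eta_j\leq0$.

  For $m=3$ the right side is $27-24=3$.  By (E3) we have $\eta_j>0$
  only if $\fl^j$ has type $A_2^2A_1$ and $\fl^j_0$ is the Cartan
  subalgebra.  In this case $\eta_j=1$ and $z_j=7$.  If this happens
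  for all three indices, then $\sum z_j=21<27$.
\end{proof}

\begin{thm}\label{thm:E6}
  Every $N\geq2$ is a Hecke saturation factor for $E_6$.
\end{thm}
\begin{proof}
  In types A and D we have $V_\nu\subset V_\la\otimes V_\mu$ for all
  admissible triples \cite{KT}, \cite[Thm.~1.1]{OA}, so every positive
  integer is a Hecke saturation factor.  By Lemma~\ref{lem:reduce} and
  Corollary~\ref{cor:order} we may assume that the triple is primitive
  with $m\in\{2,3\}$.  Lemma~\ref{lem:E6} gives a node of non-zero
  class.  Taking $0<k<m$ in Proposition~\ref{prop:slide}, the interval
  is $[\frac12,\frac23]$, $[\frac13,\frac12]$, or $[\frac23,1]$.  Each
  of them contains a multiple of $\frac1N$.
\end{proof}

\section{Type $E_7$}\label{sec:E7}

For a primitive triple of type $E_7$, the root system $R'$ is $D_6A_1$
or $A_7$ when $m=2$, it is $A_5A_2$ when $m=3$, and it is $A_3^2A_1$
when $m=4$.

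When $m=2$, the excess of a Levi subalgebra $\fl$ is odd, since
$\dim\fl$ is odd.  Applying (E2) to the proper subdiagrams of $E_7$,
we find that the excess is positive only in the following cases.  In
each of them, all simple factors have their largest possible excess.
The last row lists the eigenvalue multiplicities on $\C^8$ that
correspond to $\fl_0$ when $R'=A_7$.
\begin{equation}\label{eqn:table}
\text{\footnotesize$\arraycolsep=2.5pt
\begin{array}{c|ccc|cccccccc}
  \fl & D_6 & D_5A_1 & D_4A_1 & E_6 & D_5 & A_5A_1 & D_4 & A_3A_2A_1
  & A_3A_1^2 & A_2A_1^3 & A_1^4\\ \hline
  \text{excess} & 5&3&3&1&1&1&1&1&1&1&1\\
  \dim\fl_1 & 36&26&18&40&24&20&16&14&12&10&8\\
  \text{mult.} & 4^2&42^2&2^4&62&42^2&3^21^2&2^4&2^31^2&2^21^4&21^6&1^8
\end{array}$}
\end{equation}

\begin{lemma}\label{lem:E7a}
  If $R'\neq A_7$, then every generator of $Q/Q'$ is strict.
\end{lemma}
\begin{proof}
  Assume first that $R'=A_5A_2$.  The right side of (\ref{eqn:excess})
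  is $45-43=2$.  By (E3) we have $\eta_j>0$ only if $\fl^j$ has type
  $E_6$ and $\fl^j_0$ has type $A_2^3$.  But then $\fl^j_0$ contains
  the factor $\mathfrak{sl}_3$ of $\fg_0$, so the element $A_j$ has no
  component in this factor, which is impossible.

  Next let $R'=A_3^2A_1$.  Up to duals we have
  $\fg_a=\C^4\otimes\C^4\otimes\C^2$, of dimension 32.  Let $\pm c$ be
  the eigenvalues of $\la_j$ on $\C^2$, so $c\neq0$.  Join an
  eigenvalue on the first $\C^4$ to one on the second if their sum is
  $\pm c$.  The resulting graph is a union of chains.  A chain with
  multiplicities $n_1,\dots,n_k$ contributes $\sum n_in_{i+1}$ to
  $z_j$, and
  \begin{equation*}
    \sum n_i^2-\sum n_in_{i+1}
    =\tfrac12\Bigl(n_1^2+\sum(n_i-n_{i+1})^2+n_k^2\Bigr)
    \geq\max n_i\,.
  \end{equation*}
  So $z_j\leq q_j-M_j$, where $q_j$ is the sum of the squares of all
  these multiplicities and $M_j$ is the largest one.  We have
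  $\sum q_j\leq36$ by (\ref{eqn:scott}).  If $\sum M_j\geq5$, then
  $\sum z_j\leq31$.  Otherwise two of the $M_j$ equal 1 and the third
  is at most 2, so $\sum z_j<\sum q_j\leq32$.

  Finally let $R'=D_6A_1$, and assume that $\sum z_j=64$.  Then
  $\sum\eta_j\geq-5$.  Let $\theta$ be a root of the component $A_1$.
  Since $(\theta,\la_j)\neq0$, the projection of $\theta$ to the span
  of the roots of $\fl^j$ has squared length less than 2.  A factor
  $\mathfrak{sl}_{p+q}$ contributes $pq/(p+q)$ to this squared length.
  This rules out the five columns of (\ref{eqn:table}) that involve
  only type A, and the other columns were ruled out at the end of
  section~\ref{sec:primitive}.  So $\eta_j\in\{-1,-3\}$ for each $j$,
  and all factors of $\fl^j$ have type A.

  It now follows from (E2) that either $z_j\leq18$, or $z_j=24$ and
  $\fl^j$ has type $A_6$.  Thus $(z_1,z_2,z_3)=(24,24,16)$ up to
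  order, and the value 16 forces the type $A_4A_2$.  The algebras
  $\fl^j_0$ then have types $A_3A_2$, $A_3A_2$, and $A_2A_1^2$.  As
  Levi subsystems of $D_6$, these must use the subsystems $D_3$,
  $D_3$, and $D_2$.  The kernels of our three Hermitian elements on
  $\C^{12}$ therefore have dimensions $6$, $6$, and $4$.  By
  Lemma~\ref{lem:scott} their common kernel has dimension at least 2.
  Its second exterior power is a non-zero subspace of
  $\mathfrak{so}_{12}$ that centralizes all three, a contradiction.
\end{proof}

The remaining case uses a theorem of Crawley-Boevey
\cite[Thm.~1]{CB}.  The eigenvalue multiplicities of three semisimple
$n\times n$ matrices define a dimension vector $\alpha$ of a
star-shaped quiver.  Let $q$ be the sum of the squares of all
multiplicities, and set $p(\alpha)=1+(n^2-q)/2$.  Assume that the
matrices have sum zero and act irreducibly.  The theorem implies that
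$p(\alpha)>p(\alpha')+p(\alpha'')$ whenever $\alpha=\alpha'+\alpha''$
is a sum of positive roots of the quiver, each of which selects
eigenvalues with total sum zero.  We need the real root
$(2^2,21^2,1^4)$ and the imaginary roots $(2^2,1^4,1^4)$ and
$(21^2,21^2,1^4)$.  These have $p=0$, $1$, and $1$.

\begin{lemma}\label{lem:E7b}
  If $R'=A_7$, then the non-zero class is strict.
\end{lemma}
\begin{proof}
  Here $\fg_0=\mathfrak{sl}_8$ and $\fg_1=\bigwedge^4\C^8$, and the
  Hermitian triple acts irreducibly on $\C^8$.  The roots of $\fl^j_1$
  are the ways to choose four of the eight eigenvalues of $\la_j$ with
  sum zero.  Let $q_j=\dim\fl^j_0+1$ be the sum of the squared
  multiplicities of $\la_j$.  We have $\sum q_j\leq66$.

  Assume that $\sum z_j=70$.  The difference $z_j-q_j=\eta_j-1$ equals
  $4$, $2$, $2$ in the first three columns of (\ref{eqn:table}), and
  it is at most zero in all other cases.  If only one $\fl^j$ belongs
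  to these three columns, then it has type $D_6$ and the other two
  have excess 1.  So the $z_j$ are $(36,24,10)$ or $(36,20,14)$.  If
  two belong to these columns, then the $z_j$ are $(36,26,8)$,
  $(36,18,16)$, $(26,26,18)$, or $(18,18,34)$.  In the last two cases
  all excesses are positive, which excludes the value 34.  Using
  $\sum q_j\leq66$ and $\dim\fl^j=z_j+q_j-1$, we are left with seven
  possibilities up to order.
  \begin{equation*}
  \begin{array}{cll}
    & \text{types of the $\fl^j$} & \text{multiplicities}\\ \hline
    \text{(a)} & D_6,\ D_4A_1,\ D_4 & (4^2,\ 2^4,\ 2^4)\\
    \text{(b)} & D_5A_1,\ D_5A_1,\ D_4A_1 & (42^2,\ 42^2,\ 2^4)\\
    \text{(c)} & D_6,\ D_5,\ A_2A_1^3 & (4^2,\ 42^2,\ 21^6)\\
    \text{(d)} & D_6,\ D_5A_1,\ A_2A_1^2 & (4^2,\ 42^2,\ 21^6)\\
    \text{(e)} & D_6,\ D_4A_1,\ A_4A_2 & (4^2,\ 2^4,\ 32^21)\\
    \text{(f)} & D_6,\ A_5A_1,\ A_3A_2A_1 & (4^2,\ 3^21^2,\ 2^31^2)\\
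    \text{(g)} & D_6,\ D_5A_1,\ A_1^4 & (4^2,\ 42^2,\ 1^8)
  \end{array}
  \end{equation*}

  In cases (a) and (b), the vector $\alpha$ is twice an imaginary root
  and $p(\alpha)=1$.  This contradicts Crawley-Boevey's theorem.

  In cases (c), (d), and (e) we have $p(\alpha)=0$.  Divide the
  multiplicities of $\la_1$ and $\la_2$ in equal halves.  In (c) and
  (d), a root of $\fl^3_1$ in the factor $A_2$ divides the eigenvalues
  of $\la_3$ into two zero-sum halves with multiplicities $1^4$.  In
  (e), a root of $\fl^3_1$ in the factor $A_4$ gives two zero-sum
  halves with multiplicities $21^2$.  In each case $\alpha$ is a sum
  of two real roots, which again contradicts the theorem.

  In cases (f) and (g) we claim that all three spectra are symmetric
  about zero.  This is clear for $D_6$.  For $D_5A_1$, a root of the
  factor $A_1$ is a zero-sum union of eigenspaces, so the eigenvalue
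  of multiplicity four is zero and the claim follows.  In the other
  three types, $\fl^j_1$ contains four mutually orthogonal roots.
  View them as functions on the eight coordinates with values $\pm1$
  and sum zero.  Up to signs, either one of them is the product of two
  others, or they are the characters
  $\chi_1,\chi_2,\chi_3,\chi_1\chi_2\chi_3$ of the cube $\{\pm1\}^3$.
  In the second case $\la_j$ is invariant under the antipodal map, so
  all of its multiplicities are even, which is false.  In the first
  case $\la_j$ has sum zero on each of four disjoint pairs of
  coordinates.  This proves the claim.

  The kernels on $\bigwedge^2\C^8$ therefore have dimensions $16,10,6$
  in case (f) and $16,10,4$ in case (g).  Both sums exceed 28, so
  Lemma~\ref{lem:scott} gives a non-zero invariant
  $\omega\in\bigwedge^2\C^8$.  It is non-degenerate by irreducibility.
  But then $\omega\wedge\omega$ is a non-zero element of $\fg_1$ that
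  centralizes the Hermitian triple, a contradiction.
\end{proof}

\begin{thm}\label{thm:E7}
  Every positive integer $N\notin\{1,2,5\}$ is a Hecke saturation
  factor for $E_7$.
\end{thm}
\begin{proof}
  The components of a proper subsystem have type A, D, or $E_6$.  By
  Theorem~\ref{thm:E6}, Lemma~\ref{lem:reduce}, and
  Corollary~\ref{cor:order}, we may assume that the triple is
  primitive with $m\in\{2,3,4\}$.  Lemmas \ref{lem:E7a} and
  \ref{lem:E7b} give a node whose class generates $Q/Q'$.  The integer
  $k$ in Proposition~\ref{prop:slide} is prime to $m$, so we can take
  the interval to be one of
  \begin{equation*}
    [\tfrac12,\tfrac23]\,,\quad[\tfrac13,\tfrac12]\,,\quad
    [\tfrac23,\tfrac34]\,,\quad[\tfrac14,\tfrac13]\,,\quad
    [\tfrac34,1]\,.
  \end{equation*}
  Each has length at least $\frac1{12}$, and each contains a multiple
  of $\frac1N$ for $N=3,4,6,7,\dots,11$.
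\end{proof}

\section{Type $E_8$}\label{sec:E8}

For a primitive triple of type $E_8$ we have $m\leq6$.  Nodes are
needed only when $m=5$.  In this case $R'=A_4^2$, $\dim\fg_0=48$, and
$\dim\fg_a=50$ for $a\neq0$.

\begin{lemma}\label{lem:E8}
  If $m=5$, then every non-zero class is strict.
\end{lemma}
\begin{proof}
  Let $\ff$ be the derived algebra of $\fl^j$ and let
  $\mathfrak c\subset\ff_a$ be a Cartan subspace.  By Vinberg's theory
  \cite{Vinberg}, the invariant theory quotient of $\ff_a$ by the
  connected group of $\ff_0$ has dimension $\dim\mathfrak c$, and each
  fiber consists of finitely many orbits.  The excess of $\ff$ is
  therefore at most $\dim\mathfrak c$.

  The grading automorphism acts on the cocharacter lattice of the
  smallest torus whose Lie algebra contains $\mathfrak c$.  All four
  primitive fifth roots of unity occur there with the same
  multiplicity, so $4\dim\mathfrak c\leq\operatorname{rank}\ff\leq7$.
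  Thus $\ff$ has excess at most 1, and $\eta_j\leq0$.  So
  (\ref{eqn:excess}) fails.
\end{proof}

\begin{thm}\label{thm:E8}
  The integer 6 is a Hecke saturation factor for $E_8$, and hence for
  every simply laced root system.
\end{thm}
\begin{proof}
  Every multiple of 3 is a Hecke saturation factor in types A, D,
  $E_6$, and $E_7$.  By Lemma~\ref{lem:reduce} we may assume that the
  triple is primitive.  If $m$ divides 6, then we use
  Corollary~\ref{cor:order}.

  If $m=4$, then $Q'$ and $2\xi$ lie in a sublattice of index two in
  $Q$.  Lemma~\ref{lem:bds} shows that $(2\la,2\mu,2\nu)$ reduces to
  $D_8$ or $E_7A_1$, and we apply Lemma~\ref{lem:reduce} to this
  triple with $N=3$.

  If $m=5$, let $a$ be the class of $2\xi$.  Lemma~\ref{lem:E8} gives
  a node $\beta$ of class $\pm a$, so $k\beta+\xi\in Q'$ for $k=2$ or
  $k=3$.  The interval of Proposition~\ref{prop:slide} is
  $[\frac25,\frac12]$ or $[\frac35,\frac23]$, and both contain a
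  multiple of $\frac16$.
\end{proof}

Smaller factors will require more information.  Scott's inequality
does not distinguish the classes $a$ and $-a$, so we cannot choose the
direction in which the triangle slides.  We also do not know if it can
be moved again after it reaches the next vertex.

\end{document}
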